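\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hN}{h_{\mathcal N}(\Omega)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dive}{div}

\title{On a short route from Neumann $p$-Laplacian Lane--Emden equations\\
to the Neumann--Cheeger problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main results of McCurdy, Salda\~na, and Schiera on the pure
Neumann problem $-\Delta_pu=\lambda|u|^{q-2}u$ in a bounded Lipschitz domain: minimizers
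exist, they solve the equation, they converge as $(p,q)$ varies, and for $p=q=1$ their level
sets solve the Neumann--Cheeger problem. Working modulo constants removes the nonlinear
constraint. One compactness lemma and one application of the Hahn--Banach theorem then cover
all subcritical exponents, including $p=1$ and $q=1$. A comparison with Lipschitz truncations
gives strong convergence in $W^{1,p}$ also when $p$ is approached from below.

\medskip
\noindent\textbf{Mathematics Subject Classification:} (primary) 35P30, 35J20;
(secondary) 35B40, 49Q10.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain. We are concerned with the
Neumann problem
\begin{equation}\label{eq}
-\Delta_pu=\lambda_{p,q}\,f_q(u)\quad\text{in }\Omega,\qquad
\partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
where $f_q(t):=|t|^{q-1}\sign(t)$, $\sign(0):=0$, and the pair $(p,q)$ is \emph{admissible},
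meaning that
\[
1\le p<N\qquad\text{and}\qquad 1\le q<p^*:=\frac{Np}{N-p}.
\]
Set $X_p:=W^{1,p}(\Omega)$ for $p>1$ and $X_1:=BV(\Omega)$, and write $\norm{Du}_1$ for the
total variation $|Du|(\Omega)$. Following McCurdy, Salda\~na, and Schiera \cite{MSS}, impose
the constraint
\begin{equation}\label{constraint}
\int_\Omega|u|^{q-2}u=0\quad\text{if }q>1,\qquad\quad
\Big||\{u>0\}|-|\{u<0\}|\Big|\le|\{u=0\}|\quad\text{if }q=1,
\end{equation}
whose second form comes from \cite{PW}, and define
\[
\lambda_{p,q}:=\inf\big\{\norm{Du}_p^p:\ u\in X_p\cap\M_q\big\},\qquad
\M_q:=\big\{u\in L^q(\Omega):\ \norm{u}_q=1\text{ and \eqref{constraint} holds}\big\}.
\]

The four theorems below are Theorems 1.1--1.4 of \cite{MSS}. Together they link \eqref{eq} to
a relative isoperimetric problem, and our purpose is to prove them in a simpler way. The first
one deals with $p>1$.

\begin{theo}\label{thm1}
Let $(p,q)$ be admissible with $p>1$. Then $\lambda_{p,q}$ is positive and attained, and every
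minimizer $u$ satisfies
\[
\int_\Omega|Du|^{p-2}Du\cdot Dv=\lambda_{p,q}\int_\Omega f_q(u)\,v
\qquad\text{for all }v\in W^{1,p}(\Omega).
\]
\end{theo}

For $p=1$ we use the same notion of solution as \cite{MSS}. Given $f\in L^N(\Omega)$ with zero
mean, $u\in BV(\Omega)$ solves the Neumann problem for $-\Delta_1u=f$ if there is
$z\in L^\infty(\Omega;\R^N)$ such that
\begin{equation}\label{defsol}
\norm{z}_\infty\le1,\qquad
\int_\Omega z\cdot D\varphi=\int_\Omega f\varphi\quad\text{for all }
\varphi\in C^\infty(\overline\Omega),\qquad |Du|(\Omega)=\int_\Omega fu.
\end{equation}

\begin{theo}\label{thm2}
Let $1\le q<\frac N{N-1}$. Then $\lambda_{1,q}$ is positive and attained, and every minimizer
$u$ solves the Neumann problem for $-\Delta_1u=\lambda_{1,q}\,g$, where
\begin{itemize}
\item[(i)] $g=|u|^{q-2}u$ if $q>1$;
\item[(ii)] $g=\sign(u)+\alpha\chi_{\{u=0\}}$ for some $\alpha\in[-1,1]$ if $q=1$.
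\end{itemize}
\end{theo}

The third result describes the dependence on the exponents.

\begin{theo}\label{thm3}
Let $(p_n,q_n)\to(p,q)$, all pairs being admissible. Then $\lambda_{p_n,q_n}\to\lambda_{p,q}$.
If $u_n$ is a minimizer of $\lambda_{p_n,q_n}$, then there is a minimizer $u$ of
$\lambda_{p,q}$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $u_n\in W^{1,p}(\Omega)$ and $u_n\to u$ strongly in $W^{1,p}(\Omega)$, if $p>1$;
\item[(ii)] $u_n\to u$ in $L^r(\Omega)$ for all $r\in[1,\frac N{N-1})$ and
$|Du_n|(\Omega)\to|Du|(\Omega)$, if $p=1$.
\end{itemize}
\end{theo}

Part (i) contains a regularity statement. In \cite[Section 3]{MSS}, the norm $\norm{Du_n}_p$ is
estimated by $\norm{Du_n}_{p_n}$ through H\"older's inequality, which requires $p_n\ge p$. If
$p_n<p$, it is not even clear a priori that $u_n\in W^{1,p}(\Omega)$, and Lemma~\ref{higher}
below supplies the necessary estimate. For the role of limits from below in the Dirichlet
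problem, see \cite{Lind,DM}.

Finally, with $P(\omega;\Omega):=|D\chi_\omega|(\Omega)$, the Neumann--Cheeger constant is
\[
\hN:=\inf\left\{\frac{P(\omega;\Omega)}{|\omega|}:\ \omega\subset\Omega,\
0<|\omega|\le\frac{|\Omega|}2\right\}.
\]

\begin{theo}\label{thm4}
One has $\lambda_{1,1}=\hN$. In addition:
\begin{itemize}
\item[(i)] If $u$ is a minimizer of $\lambda_{1,1}$, then $\{u^\pm>t\}$ attains $\hN$ for
almost every $t\in(0,\norm{u^\pm}_\infty)$.
\item[(ii)] If $A$ attains $\hN$, then $\chi_A$, normalized in $L^1(\Omega)$, is a minimizer of
$\lambda_{1,1}$. The same is true of $\alpha\chi_A-\beta\chi_B$ whenever $B$ attains $\hN$ too,
$A\cap B=\emptyset$, and $\alpha\beta>0$.
\end{itemize}
\end{theo}

The proofs in \cite{MSS}, which build on \cite{PW,KS}, keep track of the constants that must be
added to a function to restore \eqref{constraint}. For $q=1$ these constants are not unique,
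and their monotonicity and semicontinuity have to be studied. The equation is then derived by
three different methods: a perturbation argument for $p,q>1$, one-sided variations for $p>q=1$,
and the Legendre--Fenchel transform of a nonconvex functional for $p=1$. The convergence proof
is likewise divided into cases.

None of this is needed here. The constraint says that $0$ is a best constant approximation of
$u$ in $L^q(\Omega)$. Hence $\lambda_{p,q}$ is the best constant in the inequality
\begin{equation}\label{key}
\lambda_{p,q}\,[v]_q^p\le\norm{Dv}_p^p\quad\text{for all }v\in X_p,\qquad
\text{where }[v]_q:=\min_{c\in\R}\norm{v-c}_q.
\end{equation}
Every function is now a competitor, and both sides are powers of seminorms. We obtain the
equation by applying the Hahn--Banach theorem to \eqref{key}, the upper bound in
Theorem~\ref{thm3} by inserting smooth functions in \eqref{key}, and the gradient estimate by
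inserting Lipschitz truncations.

The individual ideas have precedents. The link between \eqref{constraint} and $[\,\cdot\,]_q$
appears in \cite{PW} and in the preliminary lemmas of \cite{MSS}, and it is used for weighted
problems with $p,q>1$ in \cite{Men}. That minimizers of a quotient of seminorms are
eigenvectors is a general principle of convex analysis; see \cite[Section 1.3]{BK}, and
\cite{HB} for medians on graphs. Lemma~\ref{zero} is a special case of a theorem of Lou
\cite{Lou}, which is quoted in \cite{MSS}; we prove it directly. Higher integrability through
Lipschitz truncation goes back to Lewis \cite{Lew}. The comparison argument of Schiffer
\cite{Sch} is the closest one to Lemma~\ref{higher}, whose last step is the integration over
levels familiar from Gehring's lemma \cite{Geh}. Theorem~\ref{thm4} rests, as in \cite{MSS}, on
the classical coarea argument \cite{Che,KF}, but the auxiliary problem for pairs of sets used
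in \cite{MSS} is dispensed with. The further results of \cite{MSS}, on the shape and regularity
of optimal sets, are not discussed.

Section~\ref{sec2} contains the proofs of Theorems~\ref{thm1} and~\ref{thm2},
Section~\ref{sec3} that of Theorem~\ref{thm3}, and Section~\ref{sec4} that of
Theorem~\ref{thm4}.

\subsection{Notation and standard facts}

We write $\norm{\cdot}_r$ for the norm of $L^r(\Omega)$, $r'$ for the conjugate exponent, $|A|$
for the Lebesgue measure of $A$, and $u^\pm:=\max\{\pm u,0\}$. Besides the coarea formula, we
use the following textbook facts, valid for admissible $(p,q)$; see \cite{AFP,EG}.
\begin{itemize}
\item[(F1)] $[v]_q\le C\norm{Dv}_p$ for $v\in X_p$, and subsets of $X_p$ on which
$\norm v_1+\norm{Dv}_p$ is bounded are relatively compact in $L^q(\Omega)$.
\item[(F2)] Every $v\in X_p$ is the limit in $L^q(\Omega)$ of functions
$v_j\in C^\infty(\overline\Omega)$ with $\norm{Dv_j}_p\to\norm{Dv}_p$.
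\item[(F3)] A function $v\in L^p(\Omega)$ lies in $X_p$ and has $\norm{Dv}_p\le L$ if and only
if $\int_\Omega v\dive\phi\le L\norm\phi_{p'}$ for all $\phi\in C_c^\infty(\Omega;\R^N)$.
\end{itemize}
In Lemma~\ref{higher}, and only there, we also use the Lipschitz truncation, in the form given
in \cite[Proposition A.1]{FJM} with exponent $1$.
\begin{itemize}
\item[(F4)] There is $K=K(\Omega)\ge1$ such that, for all $v\in W^{1,1}(\Omega)$ and $t>0$, some
$w\in W^{1,\infty}(\Omega)$ satisfies
\[
\norm{Dw}_\infty\le Kt\qquad\text{and}\qquad
|\{v\ne w\}|\le\frac Kt\int_{\{|Dv|>t\}}|Dv|.
\]
\end{itemize}

\section{Variational setting and existence of solutions}\label{sec2}

\subsection{Preliminaries}

\begin{lemma}\label{best}
For $q\ge1$, we have $\M_q=\{u\in L^q(\Omega):\norm u_q=[u]_q=1\}$. Consequently, for admissible
$(p,q)$, inequality \eqref{key} holds with best constant $\lambda_{p,q}$, and
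$\lambda_{p,q}>0$.
\end{lemma}

\begin{proof}
The function $c\mapsto\int_\Omega|u+c|^q$ is convex and coercive. If $q>1$, its derivative at
$0$ is $q\int_\Omega|u|^{q-2}u$. If $q=1$, its one-sided derivatives at $0$ are
$|\{u>0\}|-|\{u<0\}|\pm|\{u=0\}|$. In both cases, it is minimal at $0$ exactly when
\eqref{constraint} holds. This proves the first claim. It follows that each nonconstant
$v\in X_p$ has a translate $v-c$ with $(v-c)/[v]_q\in\M_q$, which gives the second claim.
Positivity follows from (F1).
\end{proof}

The next lemma yields both the existence and the convergence of minimizers.

\begin{lemma}\label{compact}
Let $(p_n,q_n)\to(p,q)$ be admissible pairs, and let $u_n\in X_{p_n}\cap\M_{q_n}$ satisfy
$\norm{Du_n}_{p_n}\to L<\infty$. Then a subsequence converges in $L^p(\Omega)$ to some
$u\in X_p\cap\M_q$ with $\norm{Du}_p\le L$.
\end{lemma}

\begin{proof}
Fix $s$ with $\max\{p,q\}<s<p^*$. Let $r=1$ if $p=1$, and otherwise take $r\in(1,p)$ with
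$s<r^*$. For large $n$ we have $r\le p_n$ and $q_n\le s$, so $\norm{u_n}_1+\norm{Du_n}_r$ is
bounded by H\"older's inequality. By (F1), a subsequence converges in $L^s(\Omega)$ to some $u$.
For every $c\in\R$,
\[
\big|\norm{u_n-c}_{q_n}-\norm{u-c}_q\big|
\le C\norm{u_n-u}_s+\big|\norm{u-c}_{q_n}-\norm{u-c}_q\big|\to0.
\]
Thus $1=\norm{u_n}_{q_n}\le\norm{u_n-c}_{q_n}$ passes to the limit, and $u\in\M_q$ by
Lemma~\ref{best}. For $\phi\in C_c^\infty(\Omega;\R^N)$,
\[
\int_\Omega u\dive\phi=\lim_{n\to\infty}\int_\Omega u_n\dive\phi
\le\lim_{n\to\infty}\norm{Du_n}_{p_n}\norm\phi_{p_n'}=L\norm\phi_{p'},
\]
and (F3) completes the proof.
\end{proof}

To each $u\in\M_q$ we associate the function $g_u:=|u|^{q-2}u$ if $q>1$, and
\[
g_u:=\sign(u)+\alpha\chi_{\{u=0\}},\qquad
\alpha:=\frac{|\{u<0\}|-|\{u>0\}|}{|\{u=0\}|},\qquad\text{if }q=1,
\]
with $\alpha:=0$ when $|\{u=0\}|=0$. By \eqref{constraint}, $|\alpha|\le1$, and in all cases
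\begin{equation}\label{g}
\int_\Omega g_u=0,\qquad\norm{g_u}_{q'}=1,\qquad\int_\Omega g_uu=1.
\end{equation}

\begin{prop}\label{dual}
Let $(p,q)$ be admissible and $\mu:=\lambda_{p,q}^{1/p}$. Then $\lambda_{p,q}$ is attained, and
for every minimizer $u$ there is $z\in L^{p'}(\Omega;\R^N)$ such that
\begin{equation}\label{z}
\norm z_{p'}\le1\qquad\text{and}\qquad
\int_\Omega z\cdot Dv=\mu\int_\Omega g_uv\quad\text{for all }v\in W^{1,p}(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{compact}, applied to a minimizing sequence with $(p_n,q_n)=(p,q)$, gives a
minimizer. Let $u$ be any minimizer and $v\in W^{1,p}(\Omega)$. Choosing $c$ with
$\norm{v-c}_q=[v]_q$, we get from \eqref{g} and \eqref{key} that
\[
\mu\left|\int_\Omega g_uv\right|=\mu\left|\int_\Omega g_u(v-c)\right|
\le\mu[v]_q\le\norm{Dv}_p.
\]
So $Dv\mapsto\mu\int_\Omega g_uv$ is a well-defined linear form, of norm at most $1$, on a
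subspace of $L^p(\Omega;\R^N)$. Extend it by the Hahn--Banach theorem, and let
$z\in L^{p'}(\Omega;\R^N)$ represent the extension.
\end{proof}

\subsection{The case \texorpdfstring{$p>1$}{p>1}}

When $q=1$, we have to show that $g_u$ vanishes where $u$ does.

\begin{lemma}\label{zero}
Let $1<p<N$, $f\in L^\infty(\Omega)$, and let $u\in W^{1,p}(\Omega)$ be a weak solution of
$-\Delta_pu=f$ in $\Omega$. Then $f=0$ a.e.\ in $Z:=\{u=0\}$.
\end{lemma}

\begin{proof}
Otherwise, some density point $x_0\in\Omega$ of $Z$ is a Lebesgue point of $f$ with
$f(x_0)\neq0$. For small $r$, let $B_r:=B_r(x_0)$ and
$e(r):=r^{-N/p}\norm{Du}_{L^p(B_r)}$. Take $\eta\in C_c^\infty(B_r)$ with $0\le\eta\le1$,
$\eta=1$ in $B_{r/2}$, and $|D\eta|\le4/r$. Testing with $\eta$ gives
$r^N\le C|\int_\Omega f\eta|\le Cr^{N-1}e(r)^{p-1}$, that is,
\begin{equation}\label{nondeg}
r\le Ce(r)^{p-1}.
\end{equation}
Since $u$ vanishes on at least half of $B_r$, the H\"older and Sobolev--Poincar\'e inequalities
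yield
\[
\norm u_{L^p(B_r)}\le|B_r\setminus Z|^{1/N}\norm u_{L^{p^*}(B_r)}
\le C|B_r\setminus Z|^{1/N}\norm{Du}_{L^p(B_r)}=o(r)\,r^{N/p}e(r)
\]
as $r\to0$. Testing with $\eta u$ and using \eqref{nondeg}, we obtain
\[
\int_{B_{r/2}}|Du|^p\le\int_{B_r}\Big(\norm f_\infty+\frac4r|Du|^{p-1}\Big)|u|
\le Cr^{N/p'}\,\frac{e(r)^{p-1}}r\,\norm u_{L^p(B_r)}=o(r^N)\,e(r)^p.
\]
Hence $e(r/2)/e(r)\to0$, and $e(2^{-j})$ decays faster than any geometric sequence. This
contradicts \eqref{nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Positivity and attainment were shown above. Let $u$ be a minimizer and take $v=u$ in
\eqref{z}. Then $\int_\Omega z\cdot Du=\mu=\norm{Du}_p$, so equality holds in H\"older's
inequality and $z=\mu^{1-p}|Du|^{p-2}Du$. Thus \eqref{z} is the asserted identity with $g_u$ in
place of $f_q(u)$. These two functions coincide, by definition if $q>1$ and by
Lemma~\ref{zero} if $q=1$.
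\end{proof}

\subsection{The case \texorpdfstring{$p=1$}{p=1}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Again, positivity and attainment were shown above. Given a minimizer $u$, let
$f:=\lambda_{1,q}\,g_u$. This function has zero mean, and $f\in L^N(\Omega)$ because $q'>N$. The
first two conditions in \eqref{defsol} follow from \eqref{z}. The third holds because
$|Du|(\Omega)=\lambda_{1,q}=\int_\Omega fu$, by \eqref{g}.
\end{proof}

\section{Asymptotic behavior of minimizers}\label{sec3}

In this section $(p_n,q_n)\to(p,q)$ and $u_n$ are as in Theorem~\ref{thm3}, and
$\lambda_n:=\lambda_{p_n,q_n}$.

\begin{lemma}\label{upper}
We have $\limsup_{n\to\infty}\lambda_n\le\lambda_{p,q}$.
\end{lemma}

\begin{proof}
Let $v\in C^\infty(\overline\Omega)$ be nonconstant. The map $r\mapsto[v]_r$ is continuous,
since it is the minimum of the jointly continuous function $\norm{v-c}_r$ over
$c\in[\min v,\max v]$. By \eqref{key},
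\[
\limsup_{n\to\infty}\lambda_n\le\lim_{n\to\infty}
\frac{\norm{Dv}_{p_n}^{p_n}}{[v]_{q_n}^{p_n}}=\frac{\norm{Dv}_p^p}{[v]_q^p}.
\]
By (F2) and Lemma~\ref{best}, the infimum of the right-hand side over such $v$ is
$\lambda_{p,q}$.
\end{proof}

The following estimate is needed only to cover the case $p_n<p$.

\begin{lemma}\label{higher}
If $p>1$, there is $s>p$ such that $\limsup_{n\to\infty}\norm{Du_n}_s<\infty$.
\end{lemma}

\begin{proof}
Fix $1<r<\bar r<p$ and $\bar q$ with $q<\bar q<r^*$, and let $\delta:=1/r-1/\bar r\in(0,1)$.
Take $n$ so large that $p_n\ge\bar r$ and $q_n\le\bar q$. Write $m:=p_n$ and $H:=|Du_n|$, so
that $\int_\Omega H^m=\lambda_n\le C$ by Lemma~\ref{upper}. Below, $C$ does not depend on $n$
or on the parameters $t$, $k$, $\eps$.

\medskip
\underline{\textit{Step 1.} Comparison.} For $t\ge1$, let $w$ be the truncation of $u_n$ given
by (F4), and let $E:=\{u_n\neq w\}$. Then $Dw=Du_n$ a.e.\ outside $E$. In particular,
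$\{H>Kt\}\subset E$ up to a null set. Moreover,
\begin{equation}\label{bad}
t^m|E|\le Kt^{m-1}\int_{\{H>t\}}H\le K\int_\Omega H^m\le C.
\end{equation}
Hence $\norm{Dw}_{L^m(E)}\le C$ and $|E|\le C/t$. By (F1) for the pair $(r,\bar q)$ and
H\"older's inequality,
\[
[u_n-w]_{q_n}\le C\norm{Du_n-Dw}_{L^r(E)}\le C|E|^{1/r-1/m}\le Ct^{-\delta}.
\]
Now insert $w$ in \eqref{key}. As $[u_n]_{q_n}=1$ and $a^m\ge1-m(1-a)$ for $a\ge0$,
\[
\int_\Omega|Dw|^m\ge\lambda_n[w]_{q_n}^m\ge\lambda_n\big(1-m[u_n-w]_{q_n}\big)
\ge\int_\Omega H^m-Ct^{-\delta}.
\]
Cancelling the integrals over $\Omega\setminus E$ and using \eqref{bad}, we find
\begin{equation}\label{level}
\int_{\{H>Kt\}}H^m\le\int_EH^m\le(Kt)^m|E|+Ct^{-\delta}
\le Ct^{m-1}\int_{\{H>t\}}H+Ct^{-\delta}.
\end{equation}

\medskip
\underline{\textit{Step 2.} Integration in $t$.} For $k>1$ and $0<\eps\le\delta/2$, let
$H_k:=\min\{H,k\}$ and $I_k:=\int_\Omega H^mH_k^\eps<\infty$. Multiply \eqref{level} by
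$\eps t^{\eps-1}$ and integrate over $1<t<k$. By Fubini's theorem, the left-hand side becomes
\[
\int_\Omega H^m\big(\min\{H/K,k\}^\eps-1\big)^+\ge K^{-1}I_k-\lambda_n,
\]
while the right-hand side is at most
\[
\frac{C\eps}{m-1+\eps}\int_\Omega H\,H_k^{m-1+\eps}+\frac{C\eps}{\delta-\eps}
\le\frac{C\eps}{r-1}\,I_k+C.
\]
Fixing $\eps$ small, independently of $n$ and $k$, we get $I_k\le C$. Letting $k\to\infty$ gives
$\int_\Omega|Du_n|^{p_n+\eps}\le C$, and the claim follows with $s:=p+\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Apply Lemma~\ref{compact} to a subsequence along which $\lambda_n$ tends to its lower limit.
Together with Lemma~\ref{upper}, this gives $u\in X_p\cap\M_q$ such that $u_n\to u$ in
$L^p(\Omega)$ along a further subsequence, and
\[
\lambda_{p,q}\le\norm{Du}_p^p\le\liminf_{n\to\infty}\lambda_n
\le\limsup_{n\to\infty}\lambda_n\le\lambda_{p,q}.
\]
So the whole sequence $\lambda_n$ converges to $\lambda_{p,q}$, and $u$ is a minimizer. From now
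on we work along the subsequence.

Let $p>1$, and let $s$ be as in Lemma~\ref{higher}. Since
$\sup_{a\ge0}|a^p-a^{p_n}|/(1+a^s)\to0$, we have
\[
\int_\Omega|Du_n|^p=\int_\Omega|Du_n|^{p_n}+o(1)\to\lambda_{p,q}=\int_\Omega|Du|^p.
\]
Thus $Du_n\rightharpoonup Du$ in $L^p(\Omega;\R^N)$ and the norms converge. Uniform convexity
gives (i).

Let $p=1$. Then
$|Du_n|(\Omega)\le|\Omega|^{1-1/p_n}\lambda_n^{1/p_n}\to\lambda_{1,q}=|Du|(\Omega)$. The lower
semicontinuity of the total variation gives $|Du_n|(\Omega)\to|Du|(\Omega)$, and (F1) gives the
convergence in $L^r(\Omega)$ for every $r<\frac N{N-1}$.
\end{proof}

\section{Geometric description of \texorpdfstring{$\lambda_{1,1}$}{lambda(1,1)}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm4}]
For $q=1$, condition \eqref{constraint} means that $\{u>0\}$ and $\{u<0\}$ both have measure at
most $|\Omega|/2$. Therefore $\chi_\omega/|\omega|\in\M_1$ if $0<|\omega|\le|\Omega|/2$, and
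$\lambda_{1,1}\le\hN$.

Let $u\in X_1\cap\M_1$ and $\omega_t^\pm:=\{u^\pm>t\}$. For almost every $t>0$, the sets
$\{u>-t\}$ and $\Omega\setminus\omega_t^-$ agree up to a null set, and complementary sets have
the same relative perimeter. So the coarea formula
$|Du|(\Omega)=\int_\R P(\{u>t\};\Omega)\,dt$ (see \cite[Theorem 3.40]{AFP}) and the identity
$1=\int_0^\infty(|\omega_t^+|+|\omega_t^-|)\,dt$ give
\[
|Du|(\Omega)-\hN=\sum_\pm\int_0^\infty
\Big(P(\omega_t^\pm;\Omega)-\hN\,|\omega_t^\pm|\Big)\,dt.
\]
Both integrands are nonnegative, because $|\omega_t^\pm|\le|\Omega|/2$. Hence
$\lambda_{1,1}=\hN$, and $u$ is a minimizer if and only if both integrands vanish almost
everywhere. This proves (i), since $|\omega_t^\pm|>0$ for $0<t<\norm{u^\pm}_\infty$. It also
proves (ii): the functions listed there satisfy \eqref{constraint}, and each of their sets
$\omega_t^\pm$ is $A$, $B$, or empty.
\end{proof}

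\end{document}
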